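\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\prob}[1]{\mathbf P\big(#1\big)}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Self-repelling random walk with directed edges\\
in the plane: a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the self-repelling random walk of T\'oth and Vet\H o beyond one
dimension. The walker chooses an outgoing edge with probability proportional to
$e^{-\beta\ell}$, where $\ell$ counts the earlier passages of the edge in that
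direction. On $\Z$ the large-scale behaviour does not depend on $\beta$. We show
that in the plane it does. On the square and hexagonal lattices, for small
$\beta$, an excursion reaches distance $R$ with probability at least a power of
$R$, and the range at a finite inverse local time has infinite mean. On the
hexagonal lattice the same probability decays exponentially for $\beta\ge8$, so
the walk has a phase transition. The main tool is an inequality which bounds
hitting probabilities of the walk from below by spin correlations of the Villain
model.
\end{abstract}

\section{Introduction}

The \emph{true self-avoiding walk} of \cite{APP} is pushed away from the places
where it has spent much time. On $\Z$, with repulsion generated by undirected
edges, it moves on the scale $n^{2/3}$ and converges to the true self-repelling
motion \cite{T95,TW,KP}. T\'oth and Vet\H o \cite{TV} found that counting
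\emph{directed} edges gives a much more confined walk. After $k$ returns to the
origin it has explored an interval of length proportional to $k$, its local time
is close to a deterministic triangle, and the constants do not depend on the
strength of the repulsion. The law of the position, the fluctuations of the local
time and the trajectory on intermediate scales were found later in
\cite{MPV,M,MM}. These works rest on the Ray\,--\,Knight method, which is
one-dimensional.

There are reasons to expect the same confinement in the plane, for every strength
of the repulsion. The rotor walk \cite{PDDK} balances the use of outgoing edges
deterministically. Bou-Rabee and Peres \cite{BRP} proved that, with uniform
initial rotors on the square or the hexagonal lattice, its radius grows linearly
in the number of returns. For a related model of random trails on the Manhattan
lattice, localization is predicted at arbitrarily weak disorder \cite{BOC}. We
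prove that the self-repelling walk is different: weak repulsion does not localize
its excursions.

Let $G$ be $\Z^d$ with $d\ge2$, or the hexagonal lattice, in which case we set
$d=2$. Fix a vertex $0$. Write $|x|$ for the graph distance from $0$ to $x$, and
\[
B(R):=\{x:|x|\le R\},\qquad \partial B(R):=\{x:|x|=R\}.
\]
Let $\beta>0$ and $q:=e^{-\beta}$. The walk starts from $X(0)=0$. Denote by
$\ell_n(x,y)$ the number of its jumps from $x$ to $y$ up to time $n$. Given the
past, and on the event $X(n)=x$, it jumps to the neighbour $y$ with probability
\begin{equation}\label{rule}
\frac{q^{\ell_n(x,y)}}{\sum_{z\sim x}q^{\ell_n(x,z)}}.
\end{equation}
On $\Z$ this is the walk of \cite{TV} with weight function $w(k)=e^{\beta k/2}$.
We also use the continuous-time version, which jumps along a directed edge at rate
$q^{\ell}$ if the edge has been used $\ell$ times. Its jump chain is $X$.

Our substitute for the Ray\,--\,Knight method is an exact formula for the local
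times. In this formula the numbers of edge crossings are independent, except for
a constraint on their divergence. For small $\beta$, and where the local time is
not too small, we show that the net flow through an edge is an exact mixture of
shifted discrete Gaussian laws. An inequality of Regev and Stephens-Davidowitz
\cite{RSD} removes the shifts. What remains is the Villain model, whose
correlations decay slowly at low temperature by the theorem of Fr\"ohlich and
Spencer \cite{FS}.

Several ingredients are classical. We use Rubin's construction \cite{D} and the
least action principle of abelian networks \cite{BL}. Formulas for local times in
terms of last-exit trees are well known; see \cite{CT} for self-interacting walks.
The inequality of \cite{RSD} was applied to planar spin models in \cite{AHPS},
where mixtures of Gaussian weights also appear. The argument for large $\beta$
adapts the live paths of \cite{AH,BRP}.

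Section \ref{s:results} contains the statements. In Section \ref{s:weak} we prove
the main theorem, on weak repulsion. Section \ref{s:strong} treats strong
repulsion, and Section \ref{s:open} lists what is left open.

\section{The main results}\label{s:results}

Let $\rho_k\in[1,\infty]$ be the supremum of $|X(n)|$ before the $k$-th return to
$0$. Thus $\rho_1$ is the radius of the first excursion. As in \cite{TV}, we also
stop the walk at inverse local times. Let $\cR(t)$ be the set of vertices visited
by the continuous-time walk before the time spent at $0$ exceeds $t$, and let
\[
\rho(t):=\sup\{|x|:x\in\cR(t)\}.
\]

\subsection{Weak repulsion}

\begin{theorem}\label{thm:weak}
Let $G$ be $\Z^d$ with $d\ge2$, or the hexagonal lattice. There are constants
$\beta_0,t_0,c_0,A\in(0,\infty)$, depending only on $G$, such that the following
hold for $0<\beta\le\beta_0$.
\begin{enumerate}[(i)]
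\item For all integers $R\ge1$,
\[
\prob{\rho(t_0)\ge R}\ge c_0R^{-(4d-2)}.
\]
\item There is $c=c(\beta)>0$ such that for all integers $R\ge1$,
\[
\prob{\rho_1\ge R}\ge cR^{-A}.
\]
\item There is $t=t(\beta)<\infty$ such that $\E|\cR(t)|=\infty$.
\end{enumerate}
\end{theorem}

In particular, the number of steps made before the inverse local time in (iii) has
infinite mean. The interest of the theorem lies in $d=2$. Higher dimensions are
included because the proof is the same.

\subsection{Strong repulsion and the transition}

The next statement is much easier. It shows that the restriction on $\beta$ in
Theorem \ref{thm:weak} cannot be dropped.

\begin{theorem}\label{thm:strong}
Let $G$ be the hexagonal lattice. There are absolute constants $C,c>0$ such that
for $\beta\ge8$ and all integers $k,R\ge1$,
\[
\prob{\rho_k\ge R}\le Ce^{\beta k/2-cR}.
\]
Consequently the walk is recurrent, $\rho_k=O(k)$ almost surely, and
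$\E|\cR(t)|<\infty$ for every $t$.
\end{theorem}

\begin{corollary}\label{cor}
On the hexagonal lattice the walk \eqref{rule} has a phase transition. For
$\beta\ge8$ the radius of the first excursion has an exponential tail, and
$\E|\cR(t)|$ is finite for all $t$. For $\beta\le\beta_0$ the tail is bounded
below by a power law, and $\E|\cR(t)|$ is infinite for large $t$.
\end{corollary}

\noindent{\bf Remark:}
The contrast is that of the Berezinskii\,--\,Kosterlitz\,--\,Thouless transition,
and the proof derives it from that transition. Weak repulsion corresponds to low
temperature of the spin model. On $\Z$ the spin correlations decay exponentially
at every temperature, in agreement with the absence of a transition in \cite{TV}.

\section{Proof of Theorem \ref{thm:weak}}\label{s:weak}

We first drive the walks from all starting points by one family of independent
clocks. Using them, we build a configuration of closed loops whose local time is
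at least $t_0$ throughout a ball, and equals $t_0$ at some vertex $y$. The
comparison with the Villain model allows us to insert a unit flow from $y$ to a
distant vertex, at polynomial cost and without changing the local times. By least
action, the walk from $y$ then makes a long excursion.

\subsection{Auxiliary clocks}

Attach to each directed edge $e=(e^-,e^+)$ independent exponential variables
$E^e_0,E^e_1,\dots$ of mean one, and set
\[
T^e_n:=\sum_{i=0}^{n-1}q^{-i}E^e_i\quad(n\ge1),\qquad
N_e(s):=\#\{n\ge1:T^e_n\le s\}.
\]
We say that the clock of $e$ \emph{rings} at the times $T^e_n$. The walker jumps
along $e$ whenever the time it has spent at $e^-$ reaches a ring time of $e$. This
constructs the continuous-time walk. We use the same clocks for all starting
points, each walk beginning with zero local time. Almost surely no two clocks ring
at the same time. Since every clock rings infinitely often, a walk cannot stay in
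a finite set forever.

A \emph{profile} is a finitely supported function $L\ge0$ on the vertices. Its
\emph{flow} is $\ell^L(e):=N_e(L(e^-))$. The divergence of a flow $\ell$ is
\[
\dv\ell(x):=\sum_{y\sim x}\big(\ell(x,y)-\ell(y,x)\big).
\]

\begin{lemma}[Least action]\label{lem:least}
Let $L$ be a profile.
\begin{enumerate}[(i)]
\item If $\dv\ell^L=\delta_a-\delta_b$ with $a\ne b$, then the walk from $a$
reaches $b$. Until then its local time is at most $L$ everywhere.
\item If $\dv\ell^L=0$ and $L(a)\ge t$, then the local time of the walk from $a$
is at most $L$ everywhere, as long as its local time at $a$ is at most $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the first moment at which the local time is about to exceed $L$, at a
vertex $x$, say. The walker is then at $x$. It has left $x$ exactly
$\sum_y\ell^L(x,y)$ times and has entered $x$ at most $\sum_y\ell^L(y,x)$ times.
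Hence $\dv\ell^L(x)\le\delta_a(x)-1$. In (i) this forces $x=b$, and in (ii) it
forces $x=a$. The walk in (i) must reach $b$, because it cannot stay in a finite
set.
\end{proof}

A single clock $N(s)$ is the approximate counter analysed in \cite{F}. We need to
know that its law is spread out, even after exponential tilting. To \emph{tilt} a
law $p$ on $\Z$ by $z>0$ is to replace it by the law proportional to $z^np(n)$.
Let $V_s(z)$ be the variance of $N(s)$ after tilting by $z$.

\begin{lemma}\label{lem:clock}
Let $s>0$.
\begin{enumerate}[(i)]
\item $N(s)$ is distributed as a sum of independent Bernoulli variables.
\item For all $z\ge q$,
\begin{equation}\label{var}
V_s(z)\ge e^{-3\beta}\min\Big\{\frac1{4\beta},\,\frac12\log(1+s)\Big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h=s/n<1$. Consider the discrete-time chain which starts from $0$, moves
from $j$ to $j+1$ with probability $hq^j$, and otherwise stays. Its generating
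functions satisfy
\[
\Phi_0=1,\qquad \Phi_{m+1}(z)=\Phi_m(z)+h(z-1)\Phi_m(qz).
\]
We claim that the zeros of $\Phi_m$ are $-u_1,\dots,-u_m$, with $u_i>0$ and
$u_i<qu_{i+1}$. Suppose that this holds for $m$. Then $\Phi_{m+1}(-u)$ is positive
at $u=0$, has sign $(-1)^i$ at both $u=u_i$ and $u=u_i/q$, and has sign
$(-1)^{m+1}$ for large $u$. So it vanishes once in each of the intervals
\[
(0,u_1),\ (u_1/q,u_2),\ \dots,\ (u_m/q,\infty).
\]
This proves the claim for $m+1$.

At time $n$ the chain is therefore a sum of independent Bernoulli variables with
parameters $1/(1+u_i)$. The parameters decrease in $i$ and their sum is at most
$s$. Hence $u_i\ge1$ for $i\ge2s$, and from there on the parameters decay
geometrically, uniformly in $n$. As $n\to\infty$, the chain at time $n$ converges
in law to $N(s)$. Pass to a subsequence along which every parameter converges.

(ii) For $k\ge0$ put $m_k(s):=\E q^{-kN(s)}$ and $c_k:=e^{\beta k}-1$. Then
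$m_0=1$, $m_k(0)=1$, and $m_k'=c_km_{k-1}$ for $k\ge1$. Define, for $k\ge1$,
\[
r_k:=\frac{m_{k-1}}{m_k},\qquad b_k:=\log\frac{m_{k+1}m_{k-1}}{m_k^2}.
\]
Differentiation gives
\begin{equation}\label{ode}
b_k'=r_k\big(c_{k+1}e^{-b_k}-2c_k+c_{k-1}e^{b_{k-1}}\big),
\end{equation}
where the last term is zero for $k=1$. Since $m_{k-1}$ is non-decreasing and at
least $1$, we have $m_k\le(1+c_ks)m_{k-1}$. Thus $e^{\beta k}r_k\ge1/(1+s)$.

We show by induction on $k$ that
\[
b_k(s)\ge\eta(s):=\min\Big\{\frac\beta4,\,\frac{\beta^2}2\log(1+s)\Big\}.
\]
Let $\psi(x):=2\cosh x-2$, so that $\psi(x)/x^2$ is increasing for $x>0$ and at
least $1$. Suppose that $k=1$ or $b_{k-1}\ge\eta$. At any point where
$b_k\le\eta$, the bracket in \eqref{ode} is at least
\[
e^{\beta k}\psi(\beta-\eta)-\psi(\eta)
\ge\frac89e^{\beta k}\psi(3\beta/4)\ge\frac12\beta^2e^{\beta k}.
\]
At such a point $b_k'\ge\beta^2/(2(1+s))$, which is at least the slope of $\eta$.
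As $b_k(0)=\eta(0)=0$, we get $b_k\ge\eta$.

The second derivative of $v\mapsto\log\E e^{vN(s)}$ is $V_s(e^v)$, so
\[
b_k=\int_{-\beta}^{\beta}(\beta-|u|)\,V_s(e^{\beta k+u})\,du.
\]
By (i), $V_s(z)$ is a sum of terms $zo/(1+zo)^2$ with $o\ge0$. Hence
$V_s(ze^u)\le e^{|u|}V_s(z)$. Given $z\ge q$, choose $k\ge1$ with
$|\log z-\beta k|\le2\beta$. Then $b_k\le\beta^2e^{3\beta}V_s(z)$, and \eqref{var}
follows.
\end{proof}

\subsection{The basic construction}

Fix a deterministic profile $f$, called the \emph{floor}. A \emph{frame} $\varphi$
consists of
\begin{enumerate}[--]
\item a finite set $S$ of vertices;
\item an outgoing edge $F(x)$ for each $x\in S$, such that these edges form no
directed cycle;
\item a profile $L$ with $L>f$ on $S$ and $L=f$ off $S$.
\end{enumerate}
Let $d\varphi$ be counting measure in $(S,F)$ and Lebesgue measure in
$(L(x))_{x\in S}$. The frame is \emph{realized} if, for every $x\in S$, the clock
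of $F(x)$ rings at time $L(x)$. The flow of a realized frame is $\ell^L$.

Let $p_n(s):=\prob{N(s)=n}$, and let $\gamma_n(s)$ be the density of $T_n$, with
$\gamma_0:=0$. Thus $\gamma_n(s)=q^{n-1}p_{n-1}(s)$ for $n\ge1$. For a flow $\ell$
put
\begin{equation}\label{weight}
w_\varphi(\ell):=\prod_{e\in F}\gamma_{\ell(e)}\big(L(e^-)\big)
\prod_{e\notin F}p_{\ell(e)}\big(L(e^-)\big).
\end{equation}

\begin{proposition}\label{prop:frames}
Let $\sigma$ be a finitely supported integer-valued function on the vertices.
Almost surely, at most one realized frame has a flow of divergence $\sigma$. For
every measurable set $\cA$ of pairs $(\varphi,\ell)$, the probability that this
frame exists and that, with its flow, it belongs to $\cA$ equals
\begin{equation}\label{formula}
\int\sum_{\ell:\,\dv\ell=\sigma}\mathbf 1_{\cA}(\varphi,\ell)\,w_\varphi(\ell)\,d\varphi.
\end{equation}
The same holds for any independent clocks whose ring times increase strictly to
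infinity and have the densities $\gamma_n$.
\end{proposition}

\begin{proof}
Let $L$ and $L'$ be the profiles of two such frames, and suppose that
$U:=\{L>L'\}$ is not empty. The difference $\ell^L-\ell^{L'}$ is non-negative on
edges leaving $U$ and non-positive on edges entering $U$. Its divergence is zero,
so it vanishes on all these edges.

Since $L'\ge f$, the set $U$ is contained in the set $S$ of the first frame.
Following the edges $F$ of that frame from a vertex of $U$, we eventually leave
$S$. Hence some edge $F(x)$ with $x\in U$ leaves $U$. Its clock rings at
$L(x)>L'(x)$, so $\ell^L-\ell^{L'}\ge1$ on this edge, a contradiction. By symmetry
$L=L'$. The profile determines $S$, and it determines $F$ because no two clocks
ring together.

The probability in question is therefore the expected number of realized frames
with the stated properties. Fix $S$, $F$ and $\ell$. For $x\in S$, the height
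$L(x)$ must be the $\ell(F(x))$-th ring time of $F(x)$. Every other edge $e$ must
satisfy $N_e(L(e^-))=\ell(e)$. By independence of the clocks this has weight
\eqref{weight}. Finally, $p_n(s)=\prob{T_n\le s}-\prob{T_{n+1}\le s}$ with
$T_0:=0$, so only the individual laws of the ring times enter.
\end{proof}

We write
\[
Z_\varphi(\sigma):=\sum_{\ell:\,\dv\ell=\sigma}w_\varphi(\ell),\qquad
\pi_\sigma(d\varphi):=Z_\varphi(\sigma)\,d\varphi.
\]
By Proposition \ref{prop:frames}, each $\pi_\sigma$ has total mass at most one.
Let $H_t(a,b)$ be the probability that the walk from $a$ visits $b$ before its
local time at $a$ exceeds $t$. Lemma \ref{lem:least}(i) gives, for any floor and
$a\ne b$,
\begin{equation}\label{hit}
H_t(a,b)\ge\pi_{\delta_a-\delta_b}\big(L(a)\le t\big).
\end{equation}

For the rest of this section the floor is $f=t_0\mathbf 1_\Lambda$. Here $\Lambda$
is a finite set containing $0$, and $t_0$ will be chosen in the next subsection.
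Let $W_y$ be the local time of the walk from $y$, stopped when its local time at
$y$ reaches $t_0$. If $W_y$ has finite support, then this walk has stopped at $y$,
and so $\dv\ell^{W_y}=0$.

\begin{lemma}\label{lem:raise}
Suppose that all $W_y$, $y\in\Lambda$, have finite support, and let
$M:=\max_{y\in\Lambda}W_y$.
\begin{enumerate}[(i)]
\item $M$ is the profile of a realized frame whose flow has divergence zero.
\item There is $y\in\Lambda$ with $M(y)=t_0$ and $W_y(0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $x$, choose $y$ with $M(x)=W_y(x)$. The profiles $M$ and $W_y$ have the
same outflow at $x$, and $M$ has at least as much inflow. So $\dv\ell^M\le0$
everywhere. The divergence sums to zero, hence it vanishes.

Clearly $M\ge f$. If $M(x)>f(x)$, then $M(x)=W_y(x)$ for some $y\ne x$. This is
the ring time of the edge by which the walk from $y$ last left $x$; call that edge
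$F(x)$. Suppose that these edges contain a directed cycle. Lowering $M$ slightly
at the vertices of the cycle removes one unit of flow from each of its edges, and
changes no other flow. We obtain a smaller profile which is at least $f$ and has
divergence zero. By Lemma \ref{lem:least}(ii) it dominates all $W_y$,
$y\in\Lambda$, a contradiction.

(ii) Among the $y\in\Lambda$ with $W_y(0)>0$, which include $y=0$, choose one that
maximizes $\sum_xW_y(x)$. If $W_z(y)>t_0$ for some $z\in\Lambda$, then
$W_z\ge W_y$ by Lemma \ref{lem:least}(ii), with strict inequality at $y$. This
contradicts the choice of $y$.
\end{proof}

\subsection{Comparison with the Villain model}

Let $\Lambda'$ be a finite connected set of vertices. Orient each edge inside
$\Lambda'$ arbitrarily, and regard an integer vector $Y$ indexed by these edges as
a net flow. For $J>0$ and $a,b\in\Lambda'$ define
\[
g_{\Lambda'}(a,b):=
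\frac{\sum_{Y:\,\dv Y=\delta_a-\delta_b}e^{-\|Y\|^2/2J}}
{\sum_{Y:\,\dv Y=0}e^{-\|Y\|^2/2J}}.
\]
By Fourier expansion, this is the correlation
$\langle\cos(\theta_a-\theta_b)\rangle$ of the Villain model on $\Lambda'$, at
inverse temperature $J$ and with free boundary conditions. We use two known
results.

\medskip\noindent
{\bf Slow decay of correlations.} \emph{There is $J=J(G)<\infty$ such that}
\begin{equation}\label{slow}
\sum_{b\in\partial B(R)}g_{B(R)}(0,b)\ge1\qquad\text{\emph{for all }}R\ge1.
\end{equation}
Indeed, for large $J$ the infinite-volume correlations are not summable. This is
proved in \cite{FS} for $\Z^2$ and in \cite{AHPS} for doubly periodic planar
graphs. It extends to $\Z^d$ by Ginibre's inequality \cite{G}. If \eqref{slow}
failed for one $R$, the Lieb\,--\,Rivasseau inequality \cite{L,Ri} would give
exponential decay. (Both inequalities apply to the Villain model, since it is a
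limit of plane rotator models on graphs with subdivided edges.) We fix such a $J$.

\medskip\noindent
{\bf Gaussian mass of lattice translates} \cite{RSD}. \emph{Let $\cL\subset\R^n$
be a lattice and $\Theta(u):=\sum_{Y\in\cL}e^{-\|Y+u\|^2/2J}$. Then for all
$u,v\in\R^n$,}
\begin{equation}\label{rsd}
\Theta(u+v)\,\Theta(u-v)\ge\Big(\frac{\Theta(v)}{\Theta(0)}\Big)^2\Theta(u)^2.
\end{equation}
The lattice need not have full rank, because the components orthogonal to it
contribute the same factor to both sides.

\medskip
Our edge weights are not Gaussian. The next lemma removes this difficulty without
any error term.

\begin{lemma}\label{lem:mix}
There is $\eps=\eps(J)>0$ with the following property. Suppose that
$p:\Z\to(0,\infty)$ satisfies
\begin{equation}\label{flat}
|\log p(n+1)-2\log p(n)+\log p(n-1)|\le\eps\qquad(n\in\Z).
\end{equation}
Then there are $\mu_m>0$ and $\xi_m\in\R$ such that
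\[
p(n)=\sum_{m\in\Z}\mu_m\,e^{-(n-\xi_m)^2/2J}\qquad(n\in\Z).
\]
\end{lemma}

\begin{proof}
Put $\lambda_m:=\log p(m+1)-\log p(m)$ and
\[
K_0(n,m):=e^{-(n-m)^2/2J},\qquad
K(n,m):=\frac{p(m)e^{\lambda_m(n-m)}}{p(n)}\,K_0(n,m).
\]
By \eqref{flat}, the logarithm of the fraction is at most $\eps(n-m)^2$ in
absolute value. As operators on $\ell^\infty(\Z)$, therefore,
\[
\|K-K_0\|\le\sum_{j\in\Z}e^{-j^2/2J}\big(e^{\eps j^2}-1\big),
\]
and this tends to $0$ with $\eps$.

The symbol of the convolution operator $K_0$ is smooth, and it is strictly
positive by Poisson summation. Its reciprocal thus has summable Fourier
coefficients, so $K_0$ is invertible on $\ell^\infty(\Z)$. Moreover,
$K_0^{-1}\mathbf 1$ is a positive constant. If $\eps$ is small enough in terms of
$J$, then $K$ is invertible and $\nu:=K^{-1}\mathbf 1$ has positive entries. The
identity $K\nu=\mathbf 1$ reads
\[
p(n)=\sum_m\nu_m\,p(m)\,e^{\lambda_m(n-m)-(n-m)^2/2J}.
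\]
Complete the square, with $\xi_m=m+J\lambda_m$.
\end{proof}

We now fix the constants. Take $V_*>2\sum_{j\ge1}j^2e^{-\eps j/2}$. Choose
$\beta_0$ and $t_0$ so that the right side of \eqref{var} is at least $V_*$
whenever $\beta\le\beta_0$ and $s\ge t_0$. The following inequality is the central
step of the proof.

\begin{proposition}\label{prop:compare}
Let $\beta\le\beta_0$, let $\Lambda'\subset\Lambda$ be connected, and let
$a,b\in\Lambda'$. For every measurable set $\cA$ of frames with floor
$t_0\mathbf 1_\Lambda$,
\begin{equation}\label{compare}
\pi_{\delta_a-\delta_b}(\cA)\;\pi_{\delta_b-\delta_a}(\cA)
\ge g_{\Lambda'}(a,b)^2\,\pi_0(\cA)^2.
\end{equation}
\end{proposition}

\begin{proof}
Fix a frame and normalize \eqref{weight} to a probability measure. The variables
$\ell(e)$ are then independent. If $e\notin F$, then $\ell(e)$ has the law of
$N(L(e^-))$. If $e\in F$, then $\ell(e)-1$ has that law tilted by $q$.

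Let $x,y\in\Lambda'$ be neighbours, and let $p$ be the law of
$\ell(x,y)-\ell(y,x)$. It is positive on $\Z$. It is also log-concave, by Lemma
\ref{lem:clock}(i), because log-concavity is preserved by convolution and by
limits. Tilting $p$ by $z$ tilts $\ell(x,y)$ by $z$ and $\ell(y,x)$ by $1/z$, and
one of these two numbers is at least $1$. Since $L(x),L(y)\ge t_0$, Lemma
\ref{lem:clock}(ii) shows that every tilt of $p$ has variance at least $V_*$.

This implies \eqref{flat}. Indeed, suppose that
$\theta:=p(n-1)p(n+1)/p(n)^2<e^{-\eps}$ for some $n$. There is a tilt $\tilde p$
with $\tilde p(n\pm1)=\sqrt\theta\,\tilde p(n)$. By log-concavity,
$\tilde p(n+j)\le e^{-\eps|j|/2}$ for all $j$. The variance of $\tilde p$ is then
less than $V_*$, a contradiction.

Apply Lemma \ref{lem:mix} to every edge inside $\Lambda'$, and fix the flow on all
other edges. This gives a representation
\[
Z_\varphi(\sigma)=\sum_i\alpha_i\,Z^i(\sigma),\qquad
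Z^i(\sigma):=\sum_{Y:\,\dv Y=\sigma-\sigma_i}e^{-\|Y-\xi^i\|^2/2J}.
\]
The first sum is countable, $Y$ runs over the integer net flows inside $\Lambda'$,
and $\alpha_i\ge0$, $\sigma_i$ and $\xi^i$ do not depend on $\sigma$.

Let $\cL$ be the lattice of those $Y$ with $\dv Y=0$. Let $v$ be the unit flow
along a path from $a$ to $b$ in $\Lambda'$, and put $\tau:=\delta_a-\delta_b$.
Then $g:=g_{\Lambda'}(a,b)=\Theta(v)/\Theta(0)$. If $Z^i(0)>0$, choose $Y_0$ with
$\dv Y_0=-\sigma_i$ and set $u:=Y_0-\xi^i$. We have $Z^i(0)=\Theta(u)$ and
$Z^i(\pm\tau)=\Theta(u\pm v)$. By \eqref{rsd},
\[
\sqrt{Z^i(\tau)Z^i(-\tau)}\ge g\,Z^i(0).
\]
This is trivially true if $Z^i(0)=0$. Multiply by $\alpha_i$, sum over $i$,
integrate over $\varphi\in\cA$, and use the Cauchy\,--\,Schwarz inequality.
\end{proof}

\subsection{Long excursions}

\begin{proof}[Proof of Theorem \ref{thm:weak}(i)]
Let $\Lambda=B(2R)$. We prove that
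\begin{equation}\label{explicit}
\prob{\rho(t_0)\ge R}\ge\big(2\,|\Lambda|\,|\partial B(R)|\big)^{-2}.
\end{equation}
We may assume that the left side is less than $1/(2|\Lambda|)$. The graph is
vertex-transitive. So with probability at least $1/2$, for every $y\in\Lambda$ the
support of $W_y$ lies at distance less than $R$ from $y$. On this event Lemma
\ref{lem:raise} applies, and the vertex $y$ in its part (ii) satisfies $|y|<R$. By
Proposition \ref{prop:frames}, there is a deterministic $y\in B(R)$ with
\[
\pi_0\big(L(y)=t_0\big)\ge\frac1{2|\Lambda|}.
\]

The ball $\Lambda'$ of radius $R$ around $y$ is contained in $\Lambda$. By
\eqref{slow}, some $b$ at distance $R$ from $y$ has
$g_{\Lambda'}(y,b)\ge1/|\partial B(R)|$. Use \eqref{compare} with
$\cA=\{L(y)=t_0\}$, and recall that $\pi_{\delta_b-\delta_y}(\cA)\le1$. Together
with \eqref{hit}, this gives
\[
\prob{\rho(t_0)\ge R}\ge H_{t_0}(y,b)\ge\pi_{\delta_y-\delta_b}(\cA)
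\ge g_{\Lambda'}(y,b)^2\,\pi_0(\cA)^2,
\]
and \eqref{explicit} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(iii)]
Put $H_t(0,0):=1$. For every $t$,
\begin{equation}\label{sym}
\sum_yH_t(y,0)=\sum_yH_t(0,y)=\E|\cR(t)|.
\end{equation}
Here we use the translations of $G$ and, on the hexagonal lattice, the point
reflections which exchange the two sublattices.

Suppose that $\E|\cR(t_0)|<\infty$, since otherwise we are done. Then all $W_y$
have finite support. By \eqref{sym} and the Borel\,--\,Cantelli lemma, only
finitely many $y$ satisfy $W_y(0)>0$. Hence we can choose $t<\infty$ such that
\[
\prob{\textstyle\sup_yW_y(x)>t}\le\frac14
\]
for $x=0$, and by transitivity for every $x$.

Take $\Lambda=\Lambda'=B(R)$, $b\in\partial B(R)$ and
$\cA=\{L(0)\le t,\ L(b)\le t\}$. By Lemma \ref{lem:raise}(i),
$\pi_0(\cA)\ge1/2$. From \eqref{hit}, \eqref{compare} and the inequality of
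arithmetic and geometric means,
\[
H_t(0,b)+H_t(b,0)\ge2g_{B(R)}(0,b)\,\pi_0(\cA)\ge g_{B(R)}(0,b).
\]
Sum over $b\in\partial B(R)$ using \eqref{slow}, and then over $R$. By
\eqref{sym}, $\E|\cR(t)|=\infty$.
\end{proof}

\subsection{Removing the returns to $0$}

Part (ii) of Theorem \ref{thm:weak} follows from part (i) and the next lemma, with
$A=(4d-2)/\kappa$.

\begin{lemma}\label{lem:surgery}
There is $\kappa=\kappa(G)>0$ such that for all $\beta,t>0$ and $R\ge1$,
\[
\prob{\rho(t)\ge R}\le C\,\prob{\rho_1\ge R}^{\kappa},
\]
where $C$ depends only on $G$, $\beta$ and $t$.
\end{lemma}

\begin{proof}
Below, $C$ depends on $G,\beta,t$ and may change from line to line, while
$c_1,c_2>0$ depend only on $G$. Let $\Delta$ be the degree of $G$. Fix a finite
set $Q$ which contains $0$ and its neighbours and for which $Q\setminus\{0\}$ is
connected. We may assume that $Q\subset B(R-1)$, as the remaining values of $R$
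are covered by enlarging $C$. Let $n(x)$ be the number of departures from $x$
before the local time at $0$ exceeds $t$, and put $n(Q):=\sum_{x\in Q}n(x)$.

We first bound the tail of $n(Q)$. For any $s$,
\[
\prob{T_j\le s}\le\prod_{i<j}\min\{1,sq^i\}.
\]
In particular $\prob{T_j\le t}\le Cq^{j^2/4}$ and
$\prob{T_{4j}\le q^{-2j}}\le q^{j^2}$. Also
\[
\prob{T_{j+1}>q^{-2j}}\le\prob{E_0+\dots+E_j>q^{-j}}\le Cq^{j^2}.
\]
So for distinct edges $e$ and $e'$,
\begin{equation}\label{race}
\prob{T^e_{4j}\le T^{e'}_{j+1}}\le Cq^{j^2}.
\end{equation}
Outside an event of probability $Cq^{j^2/4}$ we have $n(0)<\Delta j$. Next, let
$y\sim x$. If $n(x)<j$, then the edge $(y,x)$ is used at most $j$ times, and the
local time at $y$ is at most $T^{(y,x)}_{j+1}$. By \eqref{race}, this implies
$n(y)<4\Delta j$, outside an event of probability $Cq^{j^2}$. Iterating along a
spanning tree of $Q$, we obtain
\begin{equation}\label{visits}
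\prob{n(Q)>m}\le Cq^{c_1m^2}\qquad(m\ge0).
\end{equation}

Now consider a path $\omega$ from $0$, stopped on first reaching $\partial B(R)$,
which makes at most $m$ steps from $Q$. Replace each of its passages $y,0,y'$ by a
fixed path from $y$ to $y'$ in $Q\setminus\{0\}$. The new path $\omega'$ reaches
$\partial B(R)$ without returning to $0$, and makes at most $m|Q|$ steps from $Q$.

At each vertex outside $Q$ the two paths have the same sequence of exits. These
vertices therefore contribute the same factors \eqref{rule} to their
probabilities. Each step of $\omega'$ from $Q$ has probability at least
$q^{m|Q|}/\Delta$. Finally, $\omega$ can be recovered from $\omega'$ and the list
of the steps of $\omega$ from $Q$, so each $\omega'$ arises from at most
$\Delta^{m+1}$ paths. Writing $p:=\prob{\rho_1\ge R}>0$, we get
\[
\prob{\rho(t)\ge R,\ n(Q)\le m}\le Cq^{-c_2m^2}p.
\]
Add \eqref{visits}, and take the largest integer $m$ with
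$q^{(c_1+c_2)m^2}\ge p$. This proves the lemma with $\kappa=c_1/(2c_1+2c_2)$.
\end{proof}

\section{Proof of the theorem for strong repulsion}\label{s:strong}

We use Proposition \ref{prop:frames} with floor zero. Suppose that the walk
reaches $b\in\partial B(R)$ before its $k$-th return to $0$. At that moment its
local time and its last-exit edges form a realized frame. The flow $\ell$ of this
frame satisfies
\begin{equation}\label{unit}
\dv\ell=\delta_0-\delta_b,\qquad \sum_{y\sim0}\ell(0,y)\le k.
\end{equation}
The probability that such a frame exists depends only on the individual laws of
the ring times. We may therefore compute it for the clocks
\[
\widehat T^e_n:=I_n(U_e),
\]
where $I_n$ is the quantile function of $T_n$ and the $U_e$ are independent and
uniform on $(0,1)$. Denote their counting functions by $\widehat N_e$.

For two distinct edges $e,e'$ with the same tail, put
\[
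D(e,e'):=\sup_{s\ge0}\big(\widehat N_e(s)-\widehat N_{e'}(s)\big).
\]
If $U_e\ge U_{e'}$, which has probability $1/2$, then $D(e,e')=0$. The variable
$q^{n-1}T_n$ lies stochastically between $E_0$ and
$\Sigma:=\sum_{i\ge0}q^iE_i$. If $D(e,e')\ge j+1$, then
$I_{n+j+1}(U_e)<I_{n+1}(U_{e'})$ for some $n\ge0$. Hence, with $E'$ exponential of
mean one and independent of $\Sigma$,
\[
\prob{D(e,e')\ge j+1}\le\prob{E'<q^j\Sigma}\le\frac{q^j}{1-q}\qquad(j\ge1).
\]
For $\beta\ge8$ it follows that
\begin{equation}\label{mgf}
\E\,e^{\beta(D(e,e')-1)/2}\le\frac12+\frac{\sqrt q}2+\frac{\sqrt q}{(1-\sqrt q)(1-q)}<0.53.
\end{equation}

A flow satisfying \eqref{unit} has positive net flow along every edge of some
self-avoiding path $0=x_0,\dots,x_n=b$. Thus
\[
\ell(x_i,x_{i-1})\le\ell(x_{i-1},x_i)-1\qquad(1\le i\le n).
\]
Let $D_i:=D\big((x_i,x_{i+1}),(x_i,x_{i-1})\big)$ for $1\le i<n$. Then
\[
\ell(x_i,x_{i+1})\le\ell(x_i,x_{i-1})+D_i\le\ell(x_{i-1},x_i)+D_i-1.
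\]
Since $\ell(x_0,x_1)\le k$ and $\ell(x_{n-1},x_n)\ge1$, summation gives
\[
\sum_{i=1}^{n-1}(D_i-1)\ge1-k.
\]
For a fixed path the $D_i$ are independent. By \eqref{mgf}, the last event has
probability at most $e^{\beta k/2}(0.53)^{n-1}$.

The connective constant of the hexagonal lattice is $\sqrt{2+\sqrt2}<1.85$
\cite{DCS}, and $0.53\cdot1.85<1$. Summing over $b$ and over the paths, all of
which have length at least $R$, proves the bound in Theorem \ref{thm:strong}.

In particular $\rho_k<\infty$ almost surely, so the $k$-th return takes place.
The Borel\,--\,Cantelli lemma gives $\rho_k=O(k)$. The number of departures from
$0$ within local time $t$ is dominated by a Poisson variable of mean $3t$. Taking
$k$ of order $cR/\beta$, we see that $\rho(t)$ has an exponential tail, and so
$\E|\cR(t)|<\infty$. \qed

\section{Open questions}\label{s:open}

Theorem \ref{thm:weak} concerns tails and expectations. It does not determine the
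typical size of the range for small $\beta$, and it does not decide whether the
planar walk is then recurrent. We have made no attempt to optimize its exponents
or the value of $\beta_0$.

We know no monotonicity in $\beta$, so Corollary \ref{cor} does not assert that
there is a single critical point. On $\Z^2$ we have established only the
weak-repulsion side. The path count of Section \ref{s:strong} needs a connective
constant smaller than $2$, and a different argument would be required there for
large $\beta$.

\end{document}
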